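\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf A Giant Liquid Argon TPC Without Space Charge?}\\
\vspace{.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the limit that slow ions place on the size of a single-volume liquid Argon TPC. The 100~kton design of A.~Rubbia drifts electrons over 20~m with 2~MV. Present purities would allow a much lower voltage, but the ions from $^{39}$Ar then distort the field and a critical drift length appears. Published electrode designs reduce the distortion by about a factor two in a liquid at rest. We show that it can be cancelled. Let the anode emit positive ions and the cathode emit negative ions and electrons, at current densities which we determine. The uniform field is then an exact solution of the transport equations for every drift length, every voltage and every incompressible motion of the liquid. For a wide detector we derive a condition under which this state is linearly stable in any flow, and we bound the effect of setting errors. The condition is met by 100~kton at 300~kV, and by 200~kton with a 40~m drift at 600~kV, beyond the critical length. The three currents add up to less than 0.3~$\mu$A. The results are analytical, and the emitting electrodes remain to be tested.
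\end{abstract}

\section{Introduction}

How far can electrons be drifted in one undivided volume of liquid Argon? Rubbia~\cite{rubbia} proposed a bi-phase detector of 100~kton, 70~m in diameter, with a 20~m drift. Assuming an electron lifetime of 2~ms, he needed a cathode at 2~MV and a gas gain of 100--1000.

Lifetimes above 50~ms, at times above 100~ms, have since been measured in a large detector~\cite{purity}. High voltage has progressed less: the longest demonstrated drift is 6~m, in a system designed for 300~kV~\cite{pddp}. One would therefore like to use the better purity to lower the voltage.

The obstacle is the space charge of the positive ions. Put the anode at $z=0$ and the cathode at $z=L$, and let $E_0=V/L$. If ion charge is created at a rate $K$ per unit volume in a liquid at rest, the field is~\cite{na48,pr}
\begin{equation}
E(z)=\sqrt{E(0)^2+\alpha^2E_0^2\,z^2/L^2},\qquad
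\alpha=\frac{L^2}{V}\sqrt{\frac{K}{\epsilon\mu_+}},
\label{eq:passive}
\end{equation}
where $\mu_+$ is the ion mobility, $\epsilon$ the permittivity, and $E(0)$ follows from $\int E\,dz=V$. Underground, $K$ is set by $^{39}$Ar. It is known that
\begin{enumerate}
\item the field at the anode vanishes at $\alpha=2$, or at $\alpha\simeq2.5$ when the field dependence of $K$ is included~\cite{pr};
\item ions made by gas amplification enter the liquid~\cite{arion}, and one such ion per electron lowers the critical $\alpha$ below~1~\cite{pr};
\item electrons recombine with the accumulated ions~\cite{bueno}, a loss which persists at perfect purity and has been presented as an intrinsic limit on the drift length~\cite{romero};
\item the liquid can move faster than the ions, which is the likely reason why static models miss the distortions seen in ProtoDUNE~\cite{palestini}.
\end{enumerate}
Three remedies are in use or have been proposed:
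\begin{enumerate}
\item \underline{A separation grid} in the drift volume roughly halves the range of the field. At $\alpha=2$ it leaves about $\pm30\%$~\cite{pr}.
\item \underline{A retuned field cage} halves the transverse distortion in the example of Refs.~\cite{pr,palestini}, but does not remove the longitudinal one.
\item \underline{Calibration} measures the distortion, but cannot restore a field that has collapsed.
\end{enumerate}
Negative ions formed on impurities are also known to offset part of the positive charge~\cite{pr,luo}.

Here we keep the ions in the liquid and make their total charge vanish at every point. The underlying idea is that of the ohmic contact of a photoconductor, which supplies the carriers needed to keep the bulk neutral~\cite{rose}. It has been applied to semiconductor gamma detectors~\cite{lachish}. To our knowledge, its three-carrier form for a noble liquid, its independence of the flow and the stability bound of Section~\ref{sec:stab} are new.

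\section{Guidelines for a very long drift}

A remedy suited to a giant detector should provide the following:
\begin{itemize}
\item {\bf Moderate voltage}: since $\alpha\propto L^2/V$, merely holding $\alpha$ fixed makes the voltage grow as $L^2$.
\item {\bf An undivided volume}: no electrode should be placed in the path of the tracks.
\item {\bf Independence of the flow}: at 150~V/cm the ions move at about 1~mm/s, while the liquid can reach several cm/s~\cite{palestini}. The result should not depend on knowing this motion.
\item {\bf Tolerance}: small errors in the settings should give small errors in the field.
\end{itemize}
The third requirement suggests the solution, because a uniform density is left unchanged by every incompressible flow.

\section{Charge transport in liquid Argon}

Let $P$, $M$ and $N$ be the magnitudes of the charge densities of positive ions, negative ions and electrons. Let $\mathbf u(\mathbf x,t)$ be the velocity of the liquid, with $\nabla\cdot\mathbf u=0$. We use the usual continuity equations (compare Refs.~\cite{pr,romero,luo}):
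\begin{align}
\partial_tP+\nabla\cdot[P(\mathbf u+\mu_+\mathbf E)]&=K-\gamma PM-\kappa PN,\label{eq:P}\\
\partial_tM+\nabla\cdot[M(\mathbf u-\mu_-\mathbf E)]&=N/\tau-\gamma PM,\label{eq:M}\\
-\nabla\cdot(\mu_eN\mathbf E)&=K-N/\tau-\kappa PN,\label{eq:N}\\
\epsilon\,\nabla\cdot\mathbf E&=P-M,\qquad \mathbf E=-\nabla\phi .\label{eq:G}
\end{align}
Here $\tau$ is the lifetime against capture by impurities, $\gamma$ describes ion--ion recombination and $\kappa$ electron--ion recombination. The assumptions are:
\begin{itemize}
\item There is one ion species of each sign, and $\mu_\pm$ and $\gamma$ are constants.
\item $K$, $\tau$, $\kappa$ and the electron mobility $\mu_e$ are smooth positive functions of $|\mathbf E|$, the same throughout the volume. Variations of purity are added in Section~\ref{sec:stab}.
\item The electrons adjust instantly and their charge is negligible. Below, $N/P\simeq10^{-5}$.
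\item The drift volume is a cylinder of any cross-section, whose field cage imposes the linear potential. No liquid crosses its boundary.
\end{itemize}
Each carrier needs a boundary value where it enters: $P$ at the anode, $M$ and $\mu_eN$ at the cathode. An electrode that only collects sets these values to zero.

\section{Collecting versus emitting electrodes}
\label{sec:exact}

Collecting electrodes cannot give a uniform field. Consider a steady planar state in a liquid at rest, with $E=E_0$. Gauss's law requires $P=M=\rho(z)$.
\begin{itemize}
\item If the anode emits no positive ions, then $\rho(0)=0$. Eq.~(\ref{eq:P}) gives $\mu_+E_0\rho'(0)=K>0$, while Eq.~(\ref{eq:M}) gives $\mu_-E_0\rho'(0)=-N(0)/\tau\le0$. These are incompatible.
\item If the cathode emits no negative ions, then $\rho(L)=0$. Eq.~(\ref{eq:P}) gives $\rho'(L)>0$, so that $\rho$ would be negative in front of the cathode.
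\end{itemize}
Both electrodes must therefore emit ions.

Now take $\mathbf E=E_0\hat{\mathbf z}$, with $P=M=\rho(t)$ and $N$ independent of position, and evaluate all coefficients at $E_0$. Eq.~(\ref{eq:G}) and the conditions on the potential hold. All the divergences in Eqs.~(\ref{eq:P})--(\ref{eq:N}) vanish, since $\nabla\cdot\mathbf u=\nabla\cdot\mathbf E=0$. Eq.~(\ref{eq:N}) becomes $K-\kappa\rho N=N/\tau$, which makes the right-hand sides of Eqs.~(\ref{eq:P}) and (\ref{eq:M}) equal. The whole system reduces to
\begin{equation}
N=\frac{K\tau}{1+\kappa\tau\rho},\qquad
\frac{d\rho}{dt}=\frac{K}{1+\kappa\tau\rho}-\gamma\rho^2 .
\label{eq:ode}
\end{equation}
The last expression decreases strictly for $\rho\geq0$, from $K$ to $-\infty$. Hence $\rho(t)$ tends to the unique positive root $\rho_0$ of
\begin{equation}
\gamma\rho_0^2\,(1+r)=K,\qquad r\equiv\kappa\tau\rho_0 .
\label{eq:rho}
\end{equation}
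The electron attenuation length is then $\lambda=\mu_eE_0\tau/(1+r)$. The current densities that the electrodes have to supply are
\begin{equation}
j_+=\mu_+E_0\rho_0\ \ \text{(anode)},\qquad
j_-=\mu_-E_0\rho_0,\quad j_e=K\lambda\ \ \text{(cathode)}.
\label{eq:j}
\end{equation}

Summarizing, {\it with the currents (\ref{eq:j}), the uniform field is an exact solution of Eqs.~(\ref{eq:P})--(\ref{eq:G}) for every $L$, every $V$, every cross-section and every incompressible flow, steady or not.} The injected electrons replace those lost in the bulk, so that negative ions are made at the same net rate as positive ones. The injected ions replace those that drift away from each electrode. Table~\ref{tab:versus} compares this state with the usual one.

\begin{table}[htb]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Property & Collecting electrodes & Emitting electrodes\\
\hline
Field distortion & $\propto\alpha^2$ at small $\alpha$ & none\\
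Critical length for the solution & $\alpha\simeq2$--$2.5$ & none\\
Effect of the flow & moves the charge & none\\
Ion feedback & adds charge & supplies $j_+$\\
Signal loss as $\tau\to\infty$ & finite & tends to zero\\
\hline
\end{tabular}
\caption{The usual state and the neutral state with exact settings.}
\label{tab:versus}
\end{table}

The last line follows from Eq.~(\ref{eq:rho}), which gives $\gamma\kappa\tau\rho_0^3\le K$. The loss rate of a drifting electron thus obeys
\begin{equation}
\frac1\tau+\kappa\rho_0\le\frac1\tau+\left(\frac{\kappa^2K}{\gamma\tau}\right)^{1/3}\longrightarrow0
\qquad(\tau\to\infty).
\end{equation}
The loss found in Ref.~\cite{romero} is therefore absent from the neutral solution in this limit, at the price of a current $j_e$ growing as $\tau^{1/3}$.

\section{Combining liquid motion and setting errors}
\label{sec:stab}

An exact solution is useful only if the detector stays close to it. We examine this to first order in the perturbations, by the standard energy method. We take a wide detector, meaning that all fields are periodic in the horizontal directions with arbitrary periods. For the ions we use the Langevin coefficient $\gamma=(\mu_++\mu_-)/\epsilon$ of a dense medium~\cite{langevin}. The flow is any smooth incompressible flow with $u_z=0$ on the electrodes. Its speed is not restricted.

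\subsection{The linearized equations}

Put $q=\mu_eN$. The capture and recombination terms of Eq.~(\ref{eq:N}) are then $q/(\mu_e\tau)$ and $(\kappa/\mu_e)Pq$. Write
\[
P=\rho_0(1+p),\quad M=\rho_0(1+m),\quad q=q_0(1+h),\quad |\mathbf E|=E_0(1+f),
\]
where $q_0=j_e/E_0$ and, to first order, $f=\delta E_z/E_0$. Let $\Sigma=p+m$ and $D=p-m$. Define
\begin{equation}
\omega=\gamma\rho_0,\quad a=\frac{\rho_0L}{\epsilon E_0},\quad \Lambda=\frac L\lambda,\quad
\nu_\pm=\frac{\mu_\pm}{\mu_++\mu_-},\quad \Delta=\nu_+-\nu_- .
\end{equation}
Let $\eta_K$, $\eta_\tau$ and $\eta_\kappa$ be the logarithmic derivatives with respect to $|\mathbf E|$ of $K$, $1/(\mu_e\tau)$ and $\kappa/\mu_e$. They enter through
\begin{equation}
\eta_P=(1+r)\eta_K-r\eta_\kappa,\qquad \eta_\Sigma=\eta_P+\eta_\tau,\qquad \eta_D=\eta_P-\eta_\tau .
\end{equation}
We allow a relative error $e_\tau(\mathbf x,t)$ in the capture rate. We also allow injection errors $p=e_P$ on the anode and $m=e_M$, $h=e_N$ on the cathode, all depending on position and time.

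From now on lengths are in units of $L$ and times in units of $1/\omega$. Divide Eqs.~(\ref{eq:P}) and (\ref{eq:M}) by $\gamma\rho_0^2$ and Eq.~(\ref{eq:N}) by $j_e/L$, and use Eqs.~(\ref{eq:G}) and (\ref{eq:rho}). This gives
\begin{align}
\Big(\partial_t+\mathbf u\cdot\nabla+\frac{\nu_+}{a}\partial_z\Big)p&=-\nu_+D-\Sigma-r(p+h)+\eta_Pf,\label{eq:lp}\\
\Big(\partial_t+\mathbf u\cdot\nabla-\frac{\nu_-}{a}\partial_z\Big)m&=\nu_-D-\Sigma+h+\eta_\tau f+e_\tau,\label{eq:lm}\\
(-\partial_z+\Lambda)h&=aD+\frac{\Lambda}{1+r}\,(\eta_Df-rp-e_\tau),\label{eq:lh}\\
\nabla\cdot\delta\mathbf E/E_0&=aD .\label{eq:lg}
\end{align}
Changes of $\mathbf u$ do not appear, because the unperturbed densities have no gradient.

We write $\langle\cdot,\cdot\rangle$ for the volume average of a product and $\|\cdot\|$ for the rms value, taken over the electrode for boundary quantities. Set
\[
X=\|\Sigma\|,\qquad Y=\|D\|,\qquad Z^2=X^2+Y^2=2\big(\|p\|^2+\|m\|^2\big).
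\]

\subsection{The response of the field and of the electrons}

Write $\delta\mathbf E/E_0=-\nabla\psi$. Since $\psi$ vanishes on both electrodes, $\|\psi\|\le\|\nabla\psi\|/\pi$. Eq.~(\ref{eq:lg}) gives $\|\nabla\psi\|^2=a\langle D,\psi\rangle$, and hence
\begin{equation}
\|f\|\le\frac{\|\delta\mathbf E\|}{E_0}\le\frac a\pi\,Y .
\label{eq:field}
\end{equation}

For the electrons, let $v=Tg$ be the solution of $-\partial_zv+\Lambda v=g$ with $v=0$ at $z=1$. Let $v_0$ be its value at $z=0$. Integration by parts gives
\[
\langle g,v\rangle=\Lambda\|v\|^2+\tfrac12\|v_0\|^2,\qquad
\|g\|^2=\|\partial_zv\|^2+\Lambda^2\|v\|^2+\Lambda\|v_0\|^2 .
\]
Moreover $\|\partial_zv\|\ge(\pi/2)\|v\|$, since $v$ vanishes at one end, and $g-\Lambda v=-\partial_zv$. Therefore
\begin{equation}
\langle g,Tg\rangle\ge0,\qquad \|(1-\Lambda T)g\|\le\|g\|,\qquad \|Tg\|\le\theta\|g\|,
\label{eq:T}
\end{equation}
with $\theta=(\pi^2/4+\Lambda^2)^{-1/2}$. The solution of Eq.~(\ref{eq:lh}) is
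\begin{equation}
h=aTD+\frac{\Lambda}{1+r}\,T(\eta_Df-rp-e_\tau)+e_N\,e^{-\Lambda(1-z)} .
\label{eq:h}
\end{equation}

\subsection{The balance of the perturbation}

Multiply Eq.~(\ref{eq:lp}) by $p$ and Eq.~(\ref{eq:lm}) by $m$, add, and average. {\it The flow drops out}, because $p\,\mathbf u\cdot\nabla p=\nabla\cdot(\mathbf up^2/2)$, and likewise for $m$. The drift terms give a negative outflow term, which we discard, and the inflow term
\[
B=\frac{\nu_+\|e_P\|^2+\nu_-\|e_M\|^2}{2a}.
\]
Using $\nu_+p-\nu_-m=(D+\Delta\Sigma)/2$, we obtain
\begin{align}
\frac14\frac{dZ^2}{dt}\le{}&B-X^2-\tfrac12Y^2+\tfrac12|\Delta|XY-r\|p\|^2\nonumber\\
&+\langle w,h\rangle+\tfrac12\langle\eta_\Sigma\Sigma+\eta_DD,f\rangle+\langle m,e_\tau\rangle ,
\label{eq:bal}
\end{align}
where
\[
w=m-rp=\tfrac12\big[(1-r)\Sigma-(1+r)D\big],\qquad \|w\|^2\le\tfrac12(1+r^2)Z^2 .
\]
Insert Eq.~(\ref{eq:h}) and put $s=\theta\Lambda|1-r|/(1+r)$. There are five contributions, which we bound with Eqs.~(\ref{eq:field}) and (\ref{eq:T}).
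\begin{enumerate}
\item \underline{Focusing of the electrons by the net charge.} Since $\langle D,TD\rangle\ge0$,
\[
a\langle w,TD\rangle\le\tfrac12|1-r|\,a\theta\,XY .
\]
\item \underline{Field dependence of the coefficients.} The terms containing $f$ add up to
\[
\frac{\eta_D}2\langle D,(1-\Lambda T)f\rangle+\frac12\Big\langle\Sigma,\ \eta_\Sigma f+\frac{1-r}{1+r}\,\eta_D\Lambda Tf\Big\rangle ,
\]
which is at most $(a/2\pi)\big[\,|\eta_D|Y^2+(|\eta_\Sigma|+s|\eta_D|)XY\big]$.
\item \underline{Electron--ion recombination.} Maximizing over $\|p\|$,
\[
-\frac{r\Lambda}{1+r}\langle w,Tp\rangle-r\|p\|^2\le\frac{r\,\theta^2\Lambda^2}{4(1+r)^2}\|w\|^2\le c_0Z^2,
\]
with $c_0=\theta^2\Lambda^2\,r(1+r^2)/[8(1+r)^2]$.
\item \underline{Purity error.} The terms containing $e_\tau$ add up to
\[
\frac12\Big\langle\Sigma,\ e_\tau-\frac{1-r}{1+r}\Lambda Te_\tau\Big\rangle-\frac12\langle D,(1-\Lambda T)e_\tau\rangle\le l_\tau\|e_\tau\|Z,
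\]
with $l_\tau=\tfrac12\sqrt{1+(1+s)^2}$.
\item \underline{Electron injection error.} This term is at most $l_N\|e_N\|Z$, with $l_N=\sqrt{(1+r^2)/2}$.
\end{enumerate}
The quadratic terms combine into $-(c_1X^2+c_2Y^2-c_3XY)$, where
\begin{align}
c_1&=1-c_0,\qquad c_2=\frac12-c_0-\frac{a|\eta_D|}{2\pi},\nonumber\\
c_3&=\frac12\Big[\,|\Delta|+|1-r|\,a\theta+\frac a\pi\big(|\eta_\Sigma|+s|\eta_D|\big)\Big].
\end{align}
The smaller eigenvalue of the form in parentheses is
\begin{equation}
c=\tfrac12\Big[c_1+c_2-\sqrt{(c_1-c_2)^2+c_3^2}\,\Big],
\label{eq:c}
\end{equation}
and we arrive at
\begin{equation}
\frac14\frac{dZ^2}{dt}\le-cZ^2+\big(l_N\|e_N\|+l_\tau\|e_\tau\|\big)Z+B .
\label{eq:final}
\end{equation}

Suppose that $c>0$. Without errors, Eq.~(\ref{eq:final}) gives $Z(t)\le Z(0)e^{-2c\omega t}$ in physical time.

With errors, let $\delta_{inj}$ bound $\|e_P\|$, $\|e_M\|$ and $\|e_N\|$ at all times, and let $\delta_\tau$ bound $\|e_\tau\|$. Then $B\le\delta_{inj}^2/2a$. By linearity we may treat the two kinds of error separately and add the results. In each case we replace the errors in Eq.~(\ref{eq:final}) by their bounds. Then $Z$ decreases whenever it exceeds the positive root of the right-hand side, so its upper limit at late times is at most that root. Eq.~(\ref{eq:field}) now gives
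\begin{equation}
\limsup_{t\to\infty}\frac{\|\delta\mathbf E\|}{E_0}\le G_{inj}\,\delta_{inj}+G_\tau\,\delta_\tau ,
\label{eq:tol}
\end{equation}
\begin{equation}
G_{inj}=\frac a\pi\,\frac{l_N+\sqrt{l_N^2+2c/a}}{2c},\qquad G_\tau=\frac a\pi\,\frac{l_\tau}{c}.
\end{equation}

Summarizing, {\it if $c>0$, the neutral state of a wide detector is linearly stable and its field obeys Eq.~(\ref{eq:tol}), with the same constants for every flow.} The condition is sufficient, and we do not claim that it is necessary.

\section{A Giant Liquid Argon TPC with emitting electrodes}

\subsection{The design parameters}

We keep the 70~m diameter and the bi-phase readout of Ref.~\cite{rubbia}, and lower the field to 150~V/cm. Design~A has the original 20~m drift. Design~B doubles it. Its volume of 154\,000~m$^3$ is below the 200\,000~m$^3$ of the industrial tanks quoted in Ref.~\cite{rubbia}.

The inputs are listed in Table~\ref{tab:in}. The value of $K$ is that of Ref.~\cite{pr}, $1.4\times10^{-12}$~C\,m$^{-3}$s$^{-1}$ at 500~V/cm, scaled with the yield law $(1+72.9\,\mathrm{V\,cm^{-1}}/E)^{-1}$ used there. The same law gives $\eta_K$. The mobility is at the unfavorable end of the range quoted in Ref.~\cite{pr}. The ranges for $\eta_\tau$ and $\eta_\kappa$ are our assumptions. They imply $|\eta_D|\le0.8$ and $|\eta_\Sigma|\le1.0$, and we use these upper limits.

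\begin{table}[htb]
\centering\small
\begin{tabular}{|l|l|}
\hline
Permittivity $\epsilon$ & $1.33\times10^{-11}$~F/m\\
Ionization rate $K$ ($^{39}$Ar) & $1.08\times10^{-12}$~C\,m$^{-3}$s$^{-1}$\\
Ion mobilities $\mu_+=\mu_-$ & $0.8\times10^{-7}$~m$^2$/Vs\\
Electron mobility $\mu_e$~\cite{rubbia} & 500~cm$^2$/Vs\\
Electron--ion rate constant $e\kappa$~\cite{bueno} & $10^{-4}$~cm$^3$/s\\
Capture lifetime $\tau$ (compare~\cite{purity}) & 90~ms\\
Field dependence & $\eta_K=0.327$, $-0.1\le\eta_\tau\le0.3$, $|\eta_\kappa|\le0.5$\\
\hline
Ion density $\rho_0$ & $7.9\times10^{-9}$~C/m$^3$\\
$r$; $\lambda$; $1/\omega$ & 0.444; 47~m; 2.9~hours\\
$j_+=j_-$ & $9.5\times10^{-12}$~A/m$^2$ (0.036~$\mu$A in all)\\
$j_e$ & $5.1\times10^{-11}$~A/m$^2$ (0.195~$\mu$A in all)\\
\hline
\end{tabular}
\caption{Inputs at 150~V/cm (top) and the resulting neutral state (bottom).}
\label{tab:in}
\end{table}

\begin{table}[htb]
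\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
 & Ref.~\cite{rubbia} & Design A & Design B\\
\hline
Mass (kton) & 100 & $\approx100$ & $\approx200$\\
Drift length (m) & 20 & 20 & 40\\
Cathode voltage (kV) & 2000 & {\bf 300} & {\bf 600}\\
Longest drift time (ms) & 10 & 27 & 53\\
Surviving charge, longest drift & 1/150 & 0.65 & 0.42\\
Diffusion for 4~cm$^2$/s (mm) & 2.8 & 4.6 & 6.5\\
$\alpha$ & 0.24 & 1.34 & 2.69\\
\hline
$E/E_0$, collecting, Eq.~(\ref{eq:passive}) & & 0.68--1.51 & beyond critical\\
$E/E_0$, emitting, exact settings & & {\bf 1} & {\bf 1}\\
\hline
$a$ & & 0.791 & 1.582\\
$\Lambda$ & & 0.428 & 0.856\\
$c_1$; $c_2$; $c_3$ & & 0.998; 0.397; 0.271 & 0.993; 0.291; 0.535\\
$c$ & & 0.368 & 0.201\\
Decay time bound $1/2c\omega$ (hours) & & 4.0 & 7.3\\
$G_{inj}$; $G_\tau$ & & 0.69; 0.51 & 2.13; 1.95\\
\hline
\end{tabular}
\caption{The two designs. The entries for A and B are evaluations of closed formulae.}
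\label{tab:out}
\end{table}

The results are given in Table~\ref{tab:out}. The better charge survival comes from the purity achieved by others~\cite{purity}. What the emitting electrodes add is a uniform field at these low voltages. With all four errors at 1\%, Eq.~(\ref{eq:tol}) limits the rms field error to 1.2\% in design~A and to 4.1\% in design~B, in any flow.

For comparison, Eq.~(\ref{eq:passive}) gives an rms error of about 25\% for design~A with collecting electrodes. This benchmark neglects capture and side walls, which lower it. For example, Ref.~\cite{pr} finds at $\alpha=1.15$ that a capture length of $2.58\,L$ changes the range $(-22\%,+38\%)$ into $(-17\%,+34\%)$. Design~B lies beyond both critical values quoted in the Introduction, which also neglect capture.

Stability does not hinge on the precise inputs. Changing one of them at a time in design~B, Eq.~(\ref{eq:c}) gives
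\begin{itemize}
\item $c>0.14$ if the two ion mobilities differ by a factor two at fixed sum;
\item $c>0.12$ for $\tau=30$~ms, with a surviving charge of 0.13;
\item $c>0.16$ for the six times larger coefficient $\kappa=\mu_e/\epsilon$ used in Ref.~\cite{romero}, with a surviving charge of 0.18. In this case $\eta_\kappa=0$, $|\eta_D|\le1.05$ and $|\eta_\Sigma|\le1.25$.
\end{itemize}
With the inputs of Table~\ref{tab:in}, $c$ stays positive up to a drift of 60~m at 900~kV, that is $\alpha=4$.

\subsection{The electrodes}

This subsection is a proposal. It shows the scale of what is required, and the results above do not depend on it.

\underline{The anode} of a bi-phase detector already emits positive ions~\cite{arion}. The required number of ions per arriving electron, injected electrons included, is
\begin{equation}
\beta=j_+/j_e\simeq0.19 .
\end{equation}
With an extraction field of 3~kV/cm, a fraction of about $150/3000$ of the returning ions passes the extraction grid. A gas gain of about 5 then suffices if no other ions are lost, and a correspondingly higher gain otherwise. The gain would be regulated module by module to hold the ion current fixed.

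\underline{The cathode} can be a grid with a photocathode some 20~cm below it. Once per second, a flash releases a sheet of electrons into this gap. The gap field is then set to zero for a time $t_0$, during which some of the electrons are captured. When the field is restored, the remaining electrons and the new negative ions leave through the grid. Neglecting recombination in the gap, their currents are in the ratio $j_-/j_e=e^{t_0/\tau}-1$, so that $t_0\simeq15$~ms. The flash intensity and $t_0$ thus set the two cathode currents independently.

Pulsing is compatible with Eq.~(\ref{eq:N}). That equation is linear in $N$, and the ions hardly evolve in one second, so it holds for the time average. Each sheet changes the field by only $2.5\times10^{-4}E_0$. With the quantum efficiency of about $10^{-7}$ measured for gold in liquid Argon~\cite{li}, the cathode currents correspond to about 10~W of ultraviolet light, before grid losses. The light and charge readouts would be blanked briefly in each cycle.

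\subsection{Start-up and operation}

The neutral state can be reached without passing through a distorted one. The derivation of Eq.~(\ref{eq:ode}) remains valid when $E_0$ depends on time. Starting from a uniform neutral liquid, one raises the voltage while the injected densities follow that equation. The field is then uniform at all times.

In operation, each carrier leaves at one electrode with the same current with which it enters at the other. This gives three checks of the settings which need no knowledge of $K$, $\tau$, $\kappa$ or the mobilities. The arrival time of each electron sheet also monitors the drift over the whole anode.

\subsection{Open points}

\begin{itemize}
\item {\bf Scope of the proof}: the neutral solution is exact and includes the side walls. The stability result is linear and bounds rms values. It does not cover the layers near the field cage, where a perturbed field can draw carriers away from a wall that emits none.
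\item {\bf Ion chemistry}: several ion species of the same sign would have to be injected in the proportions found in the bulk.
\item {\bf Hardware}: we have not shown that the injection or the purity can be made uniform to 1\%. The field cage must be closed to the liquid. Amplification over a full large readout plane~\cite{pddp} and the fate of negative ions at the liquid surface need further work. The deeper tank and cavern of design~B have not been studied.
\item {\bf Diffusion}: it is not reduced. With the coefficient of Ref.~\cite{rubbia}, which is close to the thermal minimum, the longest drifts are blurred 1.6 and 2.3 times more than estimated there.
\item {\bf Light}: neutralization of the ions may emit single photons~\cite{luo}, which would be a background to Cerenkov photon counting.
\end{itemize}

\section{Conclusions}

Within the usual transport model, the space-charge limit of a liquid Argon TPC comes from electrodes that only collect. Three small injected currents give an exactly uniform field at any length and voltage, and in any flow. This opens two options beyond the original 100~kton design at 2~MV:
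\begin{itemize}
\item the same mass and drift length at 300~kV, the voltage of the present 6~m drift;
\item twice the mass, with a 40~m drift at 600~kV, beyond the critical length of the conventional theory.
\end{itemize}
Both satisfy the linear stability condition derived for a wide detector. A test need not be large. Since $\alpha\propto L^2\sqrt K/V$, a small irradiated cell can be driven past the critical point, and the return of a uniform field could be observed there when the three currents are switched on.

\end{document}
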